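\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\IP}{\mathcal{IP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\title{The limits of local dynamical structure:\\ idempotents, thick sets, and the smallest ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a 2012 question of Bergelson, Hindman, and Strauss by constructing a set of positive integers that is central along every thick set but belongs to no idempotent of some minimal left ideal of $\beta\N$. The construction uses Ratner's theorem to prescribe how all the idempotents of the ideal act on a point of a horocycle flow. We then settle two questions of Blahodatna, Detmold, Glasscock, and Le. Strongly IP sets are strongly central in every countable semigroup, but not in the discrete reals, and strongly IP$_0$ sets need not be IP. We also show that IP$^*$ sets, unlike $\Delta^*$ sets, need not have any local distal or zero-entropy structure, and that the closure of the smallest ideal of $\beta\N$ is not semiprime.
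\end{abstract}

\section{Introduction}

This paper is about what can be learned of a set by looking at it along thick sets. We begin with the families involved.

Let $S$ be a discrete semigroup. A set $A\subseteq S$ is \emph{thick} if for every finite $F\subseteq S$ there is $s\in S$ with $Fs\subseteq A$; \emph{syndetic} if it meets every thick set; and \emph{piecewise syndetic} if it is the intersection of a syndetic set and a thick set. It is an \emph{$\IP$ set} if it contains all finite products, in increasing order of index, of some infinite sequence, and an \emph{$\IP_0$ set} if it does so for arbitrarily long finite sequences. It is \emph{central} if it belongs to an idempotent in the smallest ideal $K(\beta S)$ of the Stone--\v{C}ech compactification $\beta S$. We write $\C$ for the family of central sets and $\F^*$ for the family of sets that meet every member of $\F$. Following \cite{BDGL}, a set $A$ is \emph{strongly-$\F$} if $A\cap H\in\F$ for every thick set $H$.

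\subsection{Thick sets and left ideals}

Bergelson, Furstenberg, and Weiss \cite{BFW} and Host and Kra \cite{HK} found that sets of integers which meet enough difference sets coincide with Bohr sets along suitable thick sets. Blahodatna, Detmold, Glasscock, and Le \cite{BDGL} proved this for $\Delta^*$ sets in all commutative semigroups, and they proposed a general study of the local structure of combinatorially defined families.

A set is thick exactly when its closure contains a left ideal of $\beta S$. There are thus two ways to localize: to thick sets, or to minimal left ideals. If every minimal left ideal has an idempotent containing $A$, then $A$ is strongly central. Bergelson, Hindman, and Strauss \cite[Question 2.3]{BHS} asked whether the converse holds, and the question is recorded as open in \cite[Section 4.3]{BDGL}. Our first result shows that the converse fails, even for sets of density close to one.

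\begin{Maintheorem}\label{A}
For every $\eps>0$, there are a set $A\subseteq\N$ and a minimal left ideal $L$ of $\beta\N$ such that
\begin{enumerate}
\item $A\cap H$ is central for every thick set $H\subseteq\N$;
\item no idempotent of $L$ contains $A$; and
\item $\N\setminus A$ has upper Banach density less than $\eps$.
\end{enumerate}
\end{Maintheorem}

The set $A$ is a set of visit times for a horocycle flow. Property 1 reflects the abundance of proximal points in weakly mixing systems, due to Akin and Kolyada \cite{AK} and studied along sequences by Huang, Shao, and Ye \cite{HSY}. The new ingredient is Theorem \ref{transversal}: the images of a point under the idempotents of a minimal left ideal can be \emph{any} transversal to the flow through that point.

\subsection{Local $\IP^*$ structure of $\C^*$ sets}

It is shown in \cite[Theorems C and 5.9]{BDGL} that in countable, commutative semigroups, $\C^*$ sets are locally $\IP^*$ and strongly-$\IP$ sets are strongly central. The authors ask whether countability is needed and, in their Question 6.2, whether the second statement holds in every semigroup. We show that commutativity can be removed and that countability cannot.

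\begin{Maintheorem}\label{B}
Consider the following statements about a semigroup $S$.
\begin{enumerate}
\item[(i)] Every strongly-$\IP$ subset of $S$ is strongly central.
\item[(ii)] For every $\C^*$ set $B$ and thick set $H$, there are an $\IP^*$ set $B'$ and a thick set $H'\subseteq H$ such that $B\cap H'=B'\cap H'$.
\end{enumerate}
Both hold in every countable semigroup. Both fail in the discrete group $(\R,+)$ and in the free abelian group of rank $2^{\aleph_0}$.
\end{Maintheorem}

The negative half uses the construction behind Theorem \ref{A}. In a large group, a single thick set can encode an entire minimal left ideal of a countable quotient.

\subsection{The local structure of $\IP^*$ sets}

Recurrence along $\Delta^*$ sets characterizes group rotations, and recurrence along $\IP_0^*$ sets characterizes inverse limits of nilsystems \cite{BL}. In both cases the sets themselves locally contain visit time sets of the corresponding systems \cite{HK}. Recurrence along $\IP^*$ sets characterizes distal points \cite[Theorem 9.11]{F81}, so one expects $\IP^*$ sets to be locally distal. This is false. Below, $R(z,O)$ is the set of times at which the point $z$ visits the set $O$.

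\begin{Maintheorem}\label{C}
There is an $\IP^*$ set $A\subseteq\N$ with the following properties.
\begin{enumerate}
\item Let $Z$ be a minimal, metrizable system that has a distal point or has zero topological entropy. For all $z\in Z$, non-empty open $O\subseteq Z$, and thick $H\subseteq\N$, the set $R(z,O)\cap H$ is not contained in $A$.
\item The set $\N\setminus A$ is strongly-$\IP_0$.
\end{enumerate}
\end{Maintheorem}

The complement of $A$ is strongly-$\IP_0$ without being $\IP$. This answers \cite[Question 6.3]{BDGL} in the negative, as its authors anticipated.

\subsection{Piecewise syndeticity and the product of families}

The product of ultrafilters extends to Furstenberg families, and \cite[Section 6.3]{BDGL} asks how it interacts with their other operations. A basic issue is whether a product can be large when its factors are small. An ideal $I$ of $(\beta\N,+)$ is \emph{prime} if $p+q\in I$ implies that $p\in I$ or $q\in I$, and \emph{semiprime} if $q+q\in I$ implies that $q\in I$. Whether $K(\beta\N)$ and its closure have these properties goes back to Hindman and Strauss \cite{HS96}. For $K(\beta\N)$ itself, a negative answer comes from Zelenyuk's construction of an element of order two \cite{Z}. We know of no earlier answer for the closure, which consists of the ultrafilters all of whose members are piecewise syndetic.

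\begin{Maintheorem}\label{D}
There is $q\in\beta\N$ such that $q+q$ is a minimal idempotent and some member of $q$ contains no three-term arithmetic progression. In particular, $\overline{K(\beta\N)}$ is neither prime nor semiprime.
\end{Maintheorem}

By Roth's theorem, the same $q$ shows that the ideal of ultrafilters whose members all have positive upper Banach density is not semiprime either.

\subsection{Outline}

Section \ref{prelim} collects the preliminaries. Theorems \ref{A}, \ref{B}, \ref{C}, and \ref{D} are proved in Sections \ref{secA}, \ref{secB}, \ref{secC}, and \ref{secD}, respectively. Apart from the first half of Theorem \ref{B}, these are negative results. They mark where the local theory stops, and they do not supply a replacement structure theorem for $\IP^*$ sets. Section \ref{open} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{Ultrafilters}

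We use the conventions of \cite{HS}. The map $p\mapsto pq$ on $\beta S$ is continuous for each $q\in\beta S$, the map $q\mapsto sq$ is continuous for each $s\in S$, and $\overline A=\{p\in\beta S: A\in p\}$. The following facts can be found in \cite[Chapters 1, 2, 4, and 5]{HS}.
\begin{enumerate}
\item A set $H$ is thick if and only if $\overline H$ contains a left ideal. A set is $\IP$ if and only if it belongs to an idempotent.
\item In a compact right topological semigroup, every left ideal contains a minimal left ideal. Minimal left ideals are closed, minimal right ideals exist, and the intersection of a minimal left ideal and a minimal right ideal is a group.
\item For every idempotent $e$ there is a minimal idempotent $u$ with $ue=eu=u$.
\end{enumerate}
If $H$ is thick and $F$ is finite, then $H\cap\bigcap_{f\in F}f^{-1}H$ is thick. Commutative semigroups are written additively.

\subsection{Topological dynamics}

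An \emph{$S$-system} is an action of $S$ by continuous maps on a compact Hausdorff space $X$. It is \emph{minimal} if every orbit is dense. We write $R(x,U)=\{s\in S: sx\in U\}$.

The action extends to $\beta S$ by $px=p\text{-}\lim_s sx$. The map $p\mapsto px$ is continuous, and $(pq)x=p(qx)$. If $U$ is open and $px\in U$, then $R(x,U)\in p$. If $R(x,U)\in p$, then $px\in\overline U$. For a minimal left ideal $L$, the set $Lx$ is a minimal subsystem. If $X$ is minimal, then $Lx=X$ and every point is fixed by some idempotent of $L$. A \emph{distal point} is one that is proximal only to itself; it is fixed by every idempotent.

We need two results from \cite{BDGL}.

\begin{lemma}[{\cite[Lemmas 5.2 and 5.3, Theorem 4.1]{BDGL}}]\label{bdgl}
Let $S$ be a semigroup and $H\subseteq S$ be thick.
\begin{enumerate}
\item For every $A\subseteq S$, there are a thick set $H'\subseteq H$, a minimal $S$-system $X$, a point $x\in X$, and a clopen set $U\subseteq X$ such that $A\cap H'=R(x,U)\cap H'$. The system is a subshift, so it is metrizable when $S$ is countable.
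\item If $y$ is a point of a minimal $S$-system and $V$ is a neighborhood of $y$, then $R(y,V)\cap H$ is central.
\end{enumerate}
\end{lemma}

The next lemma is the standard way to build $\IP$ sets.

\begin{lemma}\label{builder}
Let $S$ be a commutative semigroup, $X$ be an $S$-system, $x\in X$, and $D\subseteq S$. Suppose that for every non-empty open $V\subseteq X$ and thick $H\subseteq S$, there is $s\in D\cap H$ with
\[ sx\in V\qquad\text{and}\qquad V\cap s^{-1}V\neq\emptyset.\]
Then for every non-empty open $U\subseteq X$ and thick $H\subseteq S$, there are $s_1,s_2,\ldots\in D$ all of whose finite sums lie in $R(x,U)\cap H$.
\end{lemma}

\begin{proof}
Put $V_1=U$ and $H_1=H$. Apply the hypothesis to $V_n$ and $H_n$ to get $s_n$, and put
\[V_{n+1}=V_n\cap s_n^{-1}V_n,\qquad H_{n+1}=\{s\in H_n: s_n+s\in H_n\}.\]
The first set is non-empty and open, and the second is thick. By induction on the number of terms, every finite sum whose least index is $n$ lies in $R(x,V_n)\cap H_n$.
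\end{proof}

\section{The idempotents of a minimal left ideal}\label{secA}

\subsection{Horocycle flows}

Let $G=\mathrm{PSL}_2(\R)$ and $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. Fix a cocompact lattice $\Gamma\le G$ that equals its own commensurator in $G$. Such lattices exist: by Margulis's theorem \cite{M}, a non-arithmetic cocompact lattice has finite index in its commensurator, and we may take $\Gamma$ to be that commensurator.

Let $X=G/\Gamma$, with a compatible metric $d$ and invariant probability measure $\mu$. The \emph{horocycle flow} is $h_tx=u_tx$, and its orbits are called \emph{horocycles}. The flow is mixing and uniquely ergodic \cite{F73}. Since $h_1$ is ergodic, it too is uniquely ergodic. Since $\mu$ has full support, $h_1$ is minimal. In particular, every horocycle is dense, and $h_tx\neq x$ whenever $t\neq0$.

We use the following case of Ratner's equidistribution theorem.

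\begin{theorem}[\cite{R91}]\label{ratner}
For every $\mathbf x\in X^n$, there is a closed, connected subgroup $M\le G^n$ containing $\{(u_t,\ldots,u_t):t\in\R\}$ such that the closure of $\{(u_t,\ldots,u_t)\mathbf x:t\ge0\}$ is $M\mathbf x$.
\end{theorem}

The next lemma is a known consequence, a topological form of the minimal self-joinings property of \cite{R83}. We include the derivation.

\begin{lemma}\label{msj}
If $x_1,\ldots,x_n\in X$ lie on distinct horocycles, then for every $\eps>0$ there is $m\in\N$ such that $d(h_mx_i,h_mx_j)<\eps$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $M$ be given by Theorem \ref{ratner} for $\mathbf x=(x_1,\ldots,x_n)$, let $\mathfrak m$ be its Lie algebra, and let $\mathfrak g=\mathfrak{sl}_2(\R)$. We claim that $M=G^n$. The compact set $M\mathbf x$ projects onto each copy of $X$, so $\mathfrak m$ projects onto each copy of $\mathfrak g$. As $\mathfrak g$ is simple, the projection of $\mathfrak m$ to a pair of coordinates $i\ne j$ is either $\mathfrak g\oplus\mathfrak g$ or the graph of an automorphism.

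Suppose it is a graph. The automorphism is conjugation by an element of $\mathrm{PGL}_2(\R)$, and it fixes the generator of $(u_t)$. It is therefore conjugation by some $u_s$. The projection $\{(gx_i,u_sgu_{-s}x_j):g\in G\}$ of $M\mathbf x$ is compact, so the pair $(x_i,h_{-s}x_j)$ has a compact orbit under the diagonal action of $G$. Write this pair as $(a\Gamma,b\Gamma)$. Its stabilizer $a\Gamma a^{-1}\cap b\Gamma b^{-1}$ is cocompact, so it has finite index in both lattices. Thus $a^{-1}b$ commensurates $\Gamma$, whence $a\Gamma=b\Gamma$ and $x_j=h_sx_i$. This contradicts the hypothesis.

So for all $i\ne j$ and $\xi\in\mathfrak g$, some element of $\mathfrak m$ has $\xi$ in coordinate $i$ and $0$ in coordinate $j$. Taking iterated brackets over $j\neq i$ and using $[\mathfrak g,\mathfrak g]=\mathfrak g$, we see that $\mathfrak m$ contains the $i$th copy of $\mathfrak g$. This proves the claim.

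It follows that there are $t_k\ge1$ such that all the sequences $(h_{t_k}x_i)_k$ converge to one point $z$. Pass to a subsequence along which $t_k-\lfloor t_k\rfloor$ converges, say to $\theta$. Then $h_{\lfloor t_k\rfloor}x_i\to h_{-\theta}z$ for every $i$.
\end{proof}

\subsection{Prescribing the idempotents}

Let $\Sigma$ be one of $\N$, $\Z$, and $\Q$. It acts minimally on $X$ through the maps $h_t$. Each $h_s$, $s\in\R$, is continuous and commutes with this action, so it commutes with every $p\in\beta\Sigma$.

\begin{theorem}\label{transversal}
Let $D\subseteq X$ contain exactly one point of each horocycle, and let $x\in D$. There is a minimal left ideal $L$ of $\beta\Sigma$ such that
\[\{vx: v\in L,\ v+v=v\}=D.\]
\end{theorem}

\begin{proof}
By Lemma \ref{msj}, the sets $\{m\in\N: d(h_my,h_mx)<\eps\}$, for $y\in D$ and $\eps>0$, have the finite intersection property. Let $q\in\beta\Sigma$ contain them all, so that $qy=qx$ for every $y\in D$. Let $L$ be a minimal left ideal contained in $\beta\Sigma+q$. Then
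\begin{equation}\label{collapse}
py=px\qquad\text{for all }p\in L\text{ and }y\in D.
\end{equation}
Let $v\in L$ be idempotent, and write $vx=h_sy$ with $y\in D$ and $s\in\R$. By \eqref{collapse},
\[vx=v(vx)=v(h_sy)=h_s(vy)=h_s(vx).\]
The flow has no periodic points, so $s=0$ and $vx=y\in D$. Conversely, each $y\in D$ is fixed by some idempotent $v\in L$, and then $vx=y$ by \eqref{collapse}.
\end{proof}

Thick sets impose no such restriction.

\begin{lemma}\label{stronglyIP}
Let $S$ be either $\Sigma$ or a direct sum $\Sigma\oplus W$ of abelian groups, acting on $X$ through the projection $\pi:S\to\Sigma$. For every $x\in X$ and non-empty open $U\subseteq X$, the set $R(x,U)\subseteq S$ is strongly-$\IP$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma \ref{builder} with $D=S$. Let $V$ be non-empty and open, and let $H$ be thick. By mixing, there is $r>0$ such that $V\cap h_t^{-1}V\neq\emptyset$ whenever $|t|>r$. By minimality, there is $k$ such that every point is sent into $V$ by one of $h_1,\ldots,h_k$.

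The set $H$ contains translates of arbitrarily long intervals of $\N\subseteq S$. It therefore contains elements $s+1,\ldots,s+k$ whose projections all have absolute value greater than $r$. One of these sends $x$ into $V$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

We may assume that $\eps<1$. Fix $x\in X$ and an open ball $V$ around $x$ with $\mu(\overline V)<\eps$. Every horocycle meets $V$, so there is a set $D$ as in Theorem \ref{transversal} with $x\in D\subseteq V$. For $\Sigma\in\{\N,\Z,\Q\}$, let $L_\Sigma$ be the resulting minimal left ideal, and put
\[A_\Sigma=R(x,X\setminus\overline V)\subseteq\Sigma.\]
If $v\in L_\Sigma$ is idempotent, then $vx\in V$, so $R(x,V)\in v$. Hence
\begin{equation}\label{missed}
\text{no idempotent of $L_\Sigma$ contains $A_\Sigma$.}
\end{equation}

Take $A=A_\N$ and $L=L_\N$. By Lemma \ref{stronglyIP}, the set $A$ is strongly-$\IP$. It is strongly central by \cite[Theorem 5.9]{BDGL}, or by Theorem \ref{countable} below. By unique ergodicity, the upper Banach density of $\N\setminus A=R(x,\overline V)$ is at most $\mu(\overline V)<\eps$. \qed

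\section{Strongly $\IP$ and strongly central sets}\label{secB}

\subsection{Countable semigroups}

The argument of \cite{BDGL} uses commutativity to deal with principal idempotents, that is, idempotent elements of $S$. We deal with them by a Baire category argument.

\begin{theorem}\label{countable}
Let $S$ be a countable semigroup, $A\subseteq S$, and $H\subseteq S$ be thick. If $A\cap H'$ is an $\IP$ set for every thick $H'\subseteq H$, then $A\cap H$ is central.
\end{theorem}

\begin{proof}
By Lemma \ref{bdgl}, after shrinking $H$ we may assume that $A\cap H=R(x,U)\cap H$, where $U$ is a clopen subset of a minimal system $X$ with metric $d$. Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets with union $S$, and define
\begin{align*}
H_n&=\{t\in H: F_nt\subseteq H\},\\
Y_n&=\{y\in X:\exists t\in H_n,\ \forall g\in F_n,\ d(gtx,gty)<1/n\}.
\end{align*}
The sets $H_n$ are thick and decreasing, and the sets $Y_n$ are open.

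It suffices to find a point $y\in U\cap\bigcap_nY_n$. Indeed, choose $\eps>0$ so that the ball $B(y,2\eps)$ lies in $U$. The set $T=\{s\in H: d(sx,sy)<\eps\}$ contains a set of the form $F_nt$ for every large $n$, so it is thick. Then $A\cap H$ contains $R(y,B(y,\eps))\cap T$, which is central by Lemma \ref{bdgl}.

Let $\Lambda=\bigcap_n\overline{H_n}$. For all $s$ and $n$, we have $sH_m\subseteq H_n$ when $m$ is large, so $\Lambda$ is a closed left ideal. We consider two cases.

\medskip\noindent
\emph{Case 1: some idempotent $p\in\Lambda$ contains $A$.} Put $y=px$. Then $y\in U$ and $py=px$. Since $H_n\in p$, it follows that $y\in Y_n$ for every $n$.

\medskip\noindent
\emph{Case 2: no idempotent of $\Lambda$ contains $A$.} Put $E=\{e\in A\cap H: ee=e\}$, and fix a minimal left ideal $L\subseteq\Lambda$.

We claim that $L\cap\overline E\neq\emptyset$. If not, then each $H_n\setminus E$ is thick, and we can choose $t_n$ with $F_nt_n\subseteq H_n\setminus E$. The set $H'=\bigcup_nF_nt_n$ is a thick subset of $H$, so $A\cap H'$ belongs to some idempotent $p$. This idempotent is not principal, because $H'\cap E=\emptyset$. Each $H'\setminus H_n$ is finite, so $p\in\Lambda$. This contradicts the assumption of the case.

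For $f\in S$, let $B_f=\{r\in L: E\in fr\}$, a compact set. For every $r\in L$ the set $Sr$ is dense in $L$, so by the claim the sets $B_f$ cover $L$. The countably many compact sets $B_fx$ then cover $Lx=X$. Fix $f$ such that $B_fx$ has non-empty interior $W$.

We show that $W\cap f^{-1}Y_n$ is dense in $W$ for every $n$. Let $W'\subseteq W$ be non-empty and open, and choose $r\in B_f$ with $rx\in W'$. Since $fr\in\Lambda$, the sets $R(x,W')$, $f^{-1}E$, and $f^{-1}H_n$ all belong to $r$. Let $t$ lie in all three, and put $e=ft$. Then $e\in H_n$ and $e(ex)=ex$, so $ex\in Y_n$. That is, $tx\in W'\cap f^{-1}Y_n$.

By Baire's theorem, there is $w\in W$ such that $y=fw$ lies in every $Y_n$. Write $w=rx$ with $r\in B_f$. Since $E\in fr$ and $E\subseteq R(x,U)$, we get $y=(fr)x\in U$.
\end{proof}

\subsection{Encoding a left ideal in a thick set}

Let $\Sigma$ be $\Z$ or $\Q$, let $I$ be a set of cardinality $2^{\aleph_0}$, and let
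\[S=\Sigma\oplus\bigoplus_{i\in I}\Sigma.\]
This is the free abelian group of rank $2^{\aleph_0}$ when $\Sigma=\Z$, and it is isomorphic to $\R$ when $\Sigma=\Q$. For $s=(t,w)\in S$, put $\pi(s)=t$ and $\supp s=\{i\in I:w_i\neq0\}$. The map $\pi$ extends to a continuous homomorphism $\beta S\to\beta\Sigma$.

\begin{lemma}\label{encode}
For every minimal left ideal $L$ of $\beta\Sigma$, there is a thick set $H\subseteq S$ such that $\pi(p)\in L$ for all $p\in K(\beta S)\cap\overline H$.
\end{lemma}

\begin{proof}
Let $\F=\{T\subseteq\Sigma: L\subseteq\overline T\}$. This is a translation-invariant filter of thick sets, and $L=\bigcap_{T\in\F}\overline T$. Since $|\F|\le|I|$, there is a family $(T_i)_{i\in I}$ of members of $\F$ that lists each member infinitely often. Define
\[H=\{s\in S:\pi(s)\in T_i\text{ for all }i\in\supp s\}.\]
Given a finite set $F\subseteq S$, choose $t\in\Sigma$ such that $\pi(F)+t\subseteq T_i$ for each of the finitely many $i\in\bigcup_{f\in F}\supp f$. Then $F+(t,0)\subseteq H$, so $H$ is thick.

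Let $p\in K(\beta S)\cap\overline H$. For every $r$ in the minimal left ideal $\beta S+p$, the set $S+r$ is dense in that ideal, so $H\in f+r$ for some $f\in S$. By compactness, the elements $f$ can be taken from one finite set $F$.

Fix $T\in\F$. Choose $i\notin\bigcup_{f\in F}\supp f$ such that
\[T_i=\bigcap_{f\in F}\big(T+\pi(f)\big),\]
and let $b_i\in S$ be the $i$th basis vector. At least one of $p$ and $b_i+p$ contains the set $\{s: i\in\supp s\}$. Call it $r$, and note that $\pi(r)=\pi(p)$.

Choose $f\in F$ with $H\in f+r$. The set of $s$ with $i\in\supp s$ and $f+s\in H$ belongs to $r$. For such $s$ we have $i\in\supp(f+s)$, so $\pi(f)+\pi(s)\in T_i$, and hence $\pi(s)\in T$. Thus $T\in\pi(p)$. As $T\in\F$ was arbitrary, $\pi(p)\in L$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $S$ be countable. Statement (i) is immediate from Theorem \ref{countable}. For (ii), let $A=S\setminus B$, which is not central. By Theorem \ref{countable}, there is a thick set $H'\subseteq H$ such that $A\cap H'$ is not an $\IP$ set. The set $B'=S\setminus(A\cap H')$ is then $\IP^*$, and it agrees with $B$ on $H'$.

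Now let $S$ be one of the two groups in the previous subsection. Take $A_\Sigma$ and $L_\Sigma$ as in \eqref{missed}, and put $A=\pi^{-1}A_\Sigma$. By Lemma \ref{stronglyIP}, the set $A$ is strongly-$\IP$. Let $H$ be given by Lemma \ref{encode} for $L_\Sigma$. If a minimal idempotent $p$ contained $A\cap H$, then $\pi(p)$ would be an idempotent of $L_\Sigma$ containing $A_\Sigma$, contrary to \eqref{missed}. So $A\cap H$ is not central, and (i) fails.

It also follows that $B=S\setminus(A\cap H)$ is a $\C^*$ set. A set that agrees with $B$ on a thick set $H'\subseteq H$ is disjoint from the $\IP$ set $A\cap H'$, so it is not $\IP^*$. Thus (ii) fails. \qed

\section{An $\IP^*$ set without local structure}\label{secC}

In this section, all systems are $\N$-systems. By the Jewett--Krieger theorem \cite{K}, there is a minimal, uniquely ergodic homeomorphism $\sigma$ of a compact metric space $(Y,d)$ whose invariant measure is that of a non-trivial Bernoulli shift, up to isomorphism. The map $\sigma$ is topologically mixing and has no fixed points. By minimality and mixing, Lemma \ref{builder} applies with $D=\N$ at every point. Hence $R(y,V)$ is an $\IP$ set for all $y\in Y$ and all non-empty open $V\subseteq Y$.

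\subsection{Disjointness}

The following lemma is classical; compare \cite{F67}.

\begin{lemma}\label{disjoint}
If $M$ is a minimal, metrizable system that has a distal point or zero topological entropy, then $M\times Y$ is minimal.
\end{lemma}

\begin{proof}
Let $N\subseteq M\times Y$ be a minimal subsystem. Suppose first that $M$ has zero entropy. An invariant measure on $N$ is a joining of a zero-entropy system and a Bernoulli system, so it is a product measure \cite[Part I]{F67}. Both marginals have full support, whence $N=M\times Y$.

Suppose now that $m\in M$ is a distal point, and choose $y$ with $(m,y)\in N$. For each non-empty open $V\subseteq Y$, some idempotent $p$ contains $R(y,V)$, and $p(m,y)=(m,py)$ is a point of $N$ in $\{m\}\times\overline V$. So $N\supseteq\{m\}\times Y$. Since $\sigma$ is onto and the orbit of $m$ is dense, $N=M\times Y$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

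Fix an irrational $\alpha$, and let $\|\cdot\|$ be the distance to $0$ in $\T=\R/\Z$. Fix $y_0\in Y$, put $y_1=\sigma y_0$, and define
\[C=\{n\in\N: d(\sigma^ny_0,y_1)<\|n\alpha\|\},\qquad A=\N\setminus C.\]
Thus $C$ records the visits of $(0,y_0)$ to an open subset of $\T\times Y$ that pinches to a point over $0\in\T$.

\medskip\noindent
\emph{The set $A$ is $\IP^*$.} Suppose that an idempotent $p$ contains $C$. Then $p\text{-}\lim n\alpha=0$, so $py_0=\sigma y_0$. Applying $p$ to both sides gives $py_0=\sigma(py_0)$. This is impossible, because $\sigma$ has no fixed points.

\medskip\noindent
\emph{Property 1.} Let $Z$, $z$, $O$, and $H$ be as in the statement, and let $L\subseteq\overline H$ be a minimal left ideal. The set $N=L(z,0,y_0)$ is a minimal subsystem of $Z\times\T\times Y$, where $\T$ carries the rotation by $\alpha$. Its projection $M$ to $Z\times\T$ is minimal. It has zero entropy if $Z$ does, and any point of $M$ lying over a distal point of $Z$ is distal. By Lemma \ref{disjoint}, $N=M\times Y$.

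An orbit in $M$ visits $O\times\T$ infinitely often and visits $Z\times\{0\}$ at most once. So $M$ contains a point $(z',\theta)$ with $z'\in O$ and $\theta\neq0$, and $N$ meets the open set
\[\Omega=\{(z'',\theta',y): z''\in O,\ d(y,y_1)<\|\theta'\|\}\]
at $(z',\theta,y_1)$. Choose $p\in L$ with $p(z,0,y_0)\in\Omega$. Then $R(z,O)\cap C\cap H$ belongs to $p$, so it is non-empty.

\medskip\noindent
\emph{Property 2.} Let $H$ be thick and $r\in\N$. Put $\eta=1/(4r)$ and
\[D=\{n\in\N: n\alpha \bmod 1\in(\eta,2\eta)\}.\]
By Lemma \ref{disjoint}, the system $\T\times Y$ is minimal, so $D\cap R(y_0,V)$ is syndetic for every non-empty open $V\subseteq Y$. By mixing, $V\cap\sigma^{-n}V\neq\emptyset$ for all large $n$. The hypothesis of Lemma \ref{builder} therefore holds for $y_0$ and $D$.

We obtain $s_1,\ldots,s_r\in D$ such that each of their finite sums $s$ lies in $H$ and satisfies $d(\sigma^sy_0,y_1)<\eta$. Each such sum has $s\alpha\bmod1\in(\eta,1/2)$, so it lies in $C$. As $r$ was arbitrary, $C\cap H$ is an $\IP_0$ set. \qed

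\section{A sparse square root of a minimal idempotent}\label{secD}

We use infinitely many idempotents that lie in one right ideal and are told apart by their leading digits. This device is in the spirit of Zelenyuk's construction \cite{Z}. Here it serves to place a translate of each idempotent inside one progression-free set.

\subsection{A progression-free set}

Fix positive integers $x_1,x_2,\ldots$ with $x_i\ge10(x_1+\cdots+x_{i-1}+i)$ for all $i$. Let $FS_m$ be the set of finite sums of distinct $x_i$ with $i\ge m$. For $g\in FS_1$, let $\tau(g)$ be the largest index in its unique representation. Fix a function $\nu:\N\to\N$ with $\nu(i)\le i$ that takes each value infinitely often, and define
\[D=\{g+\nu(\tau(g)): g\in FS_1\}.\]

\begin{lemma}\label{apfree}
The set $D$ contains no non-trivial three-term arithmetic progression.
\end{lemma}

\begin{proof}
The elements of $D$ that come from sums $g$ with $\tau(g)=i$ lie in $[x_i,1.1x_i]$. Call them the $i$th block. Earlier blocks lie below $0.11x_i$.

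Let $a\le b\le c$ be a progression in $D$ with $c$ in the $i$th block. Since $b\ge c/2$, the element $b$ is in the $i$th block. Since $a=2b-c\ge0.9x_i$, so is $a$. Subtracting $\nu(i)$ gives a progression in $FS_1$. Representations $\sum_j\epsilon_jx_j$ with $\epsilon_j\in\{0,1,2\}$ are unique, so $a=b=c$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

The set $T=\bigcap_m\overline{FS_m}$ is a compact subsemigroup of $\beta\N$ \cite[Lemma 5.11]{HS}. For $n\in\N$, let
\[L_n=\big\{r\in T:\{g\in FS_1:\nu(\tau(g))=n\}\in r\big\}.\]
This set contains every non-principal ultrafilter on $\{x_i:\nu(i)=n\}$. It is a left ideal of $T$, because $\tau(g+g')=\tau(g')$ whenever $g\in FS_1$ and $g'\in FS_{\tau(g)+1}$.

Fix a minimal right ideal $R$ of $T$, and choose an idempotent $e_n\in R\cap L_n$ for each $n$. Put $e=e_1$. Since $e\in R=e_n+T$, we have $e_n+e=e$ for every $n$. Let $P$ be the closure of $\{n+e_n:n\in\N\}$. By the continuity of $p\mapsto p+e$,
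\begin{equation}\label{onto}
P+e=\overline{\{n+e:n\in\N\}}=\beta\N+e.
\end{equation}

Let $g\in FS_1$ and $n\in\N$. The set of $g'\in FS_{\tau(g)+1}$ with $\nu(\tau(g'))=n$ belongs to $e_n$, and $g+g'+n\in D$ for each such $g'$. Hence $g+n+e_n\in\overline D$. Taking closures gives $g+P\subseteq\overline D$. Since $FS_1\in e$, we conclude that
\begin{equation}\label{inside}
e+P\subseteq\overline D.
\end{equation}

Choose a minimal idempotent $u$ of $\beta\N$ with $u+e=e+u=u$. By \eqref{onto}, there is $p\in P$ with $p+e=u$. Put $q=e+p$. Then $D\in q$ by \eqref{inside}, and
\[q+q=e+(p+e)+p=u+p\in K(\beta\N).\]
Moreover, $p+u=p+e+u=u$, so
\[(u+p)+(u+p)=u+u+p=u+p.\]
Thus $q+q$ is a minimal idempotent.

By Lemma \ref{apfree} and van der Waerden's theorem, the set $D$ is not piecewise syndetic. Every member of an ultrafilter in $\overline{K(\beta\N)}$ is piecewise syndetic \cite[Corollary 4.41]{HS}, so $q\notin\overline{K(\beta\N)}$. \qed

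\section{Open directions}\label{open}

\subsection{Between the countable and the continuum}

The counterexamples in Theorem \ref{B} need one coordinate for each member of the filter that defines a minimal left ideal. Our method says nothing about smaller uncountable groups.

\begin{question}
Is it provable in ZFC that some abelian group of cardinality $\aleph_1$ contains a strongly-$\IP$ set that is not strongly central?
\end{question}

\subsection{Other minimal left ideals}

The ideal in Theorem \ref{A} is chosen to suit the system. We do not know whether every minimal left ideal behaves in this way for some set.

\begin{question}
Is there, in ZFC, a minimal left ideal $L$ of $\beta\N$ such that every strongly central set belongs to some idempotent of $L$?
\end{question}

\subsection{A replacement for local distality}

Theorem \ref{C} rules out distal and zero-entropy models. Its example is nevertheless explained by a rotation, through the way the set $C$ pinches over a single point.

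\begin{question}
Is there an intrinsic description of the triples $(X,x,U)$, with $X$ minimal and $U$ clopen, for which $R(x,U)$ is an $\IP^*$ set, in terms of the behavior of $U$ over the canonical structure tower of $X$?
\end{question}

\end{document}
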